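\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\wC}{\widetilde C}
\newcommand{\wX}{\widetilde X}

\title{Arithmeticity of the monodromy of products of elliptic schemes}
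\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Consider a fiber product of $r$ elliptic schemes over a smooth complex variety, with period ratios $\tau_1,\dots,\tau_r$. We prove that its monodromy group has infinite index in $\SL_2(\bZ)^r$ if and only if $\sum F_i(\tau_i)\,d\tau_i=0$ for some modular forms $F_i$ of weight two, not all zero, on a subgroup of finite index. This solves the arithmeticity problem of Griffiths and Schmid for these families. The criterion extends to morphisms into a product of any number of curves, complete or not. As applications, thinness is decidable for products of elliptic schemes and is invariant under the automorphisms of $\bC$.
\end{abstract}

\section{Introduction}

\paragraph{Notation and background.}
All varieties are defined over $\bC$, and curves are smooth and connected but need not be complete. Throughout, $S$ is a smooth connected quasi-projective variety of positive dimension. We write $\pi_1$ for the topological fundamental group.

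Let $\cE_1,\dots,\cE_r$ be elliptic schemes over $S$ and put $\cA=\cE_1\times_S\dots\times_S\cE_r$. Choosing oriented bases of periods on the universal cover $\widehat S$ gives holomorphic maps and homomorphisms
\[
\tau_i\colon\widehat S\to\bH,\qquad \rho_i\colon\pi_1(S)\to\SL_2(\bZ),\qquad \tau_i(\gamma s)=\rho_i(\gamma)\,\tau_i(s).
\]
The \emph{monodromy group} $\Mon(\cA)\subseteq\SL_2(\bZ)^r$ is the image of $(\rho_1,\dots,\rho_r)$. It is \emph{arithmetic} if it has finite index in the integer points of its Zariski closure, and \emph{thin} otherwise. To decide which case holds, one may discard the isotrivial factors and keep one factor from each geometric isogeny class. The Zariski closure is then the full product of the groups $\SL_2$, so the question is whether $\Mon(\cA)$ has finite index in $\SL_2(\bZ)^r$.

Griffiths and Schmid \cite{GS} asked whether monodromy groups of algebraic families are arithmetic. Deligne and Mostow \cite{DM} and Nori \cite{Nori2} showed that they need not be, and Nori's example is a product of two elliptic schemes. The problem since then has been to tell the two cases apart; see Sarnak's survey \cite{Sar}. Group theory alone cannot do this. A presentation of a group $Q$ on $n\ge2$ generators with finitely many relations yields Mihailova's finitely generated subgroup of $F_n\times F_n$, whose index is $|Q|$. Hence no algorithm decides whether a finitely generated subgroup of $\SL_2(\bZ)^2$ has finite index \cite{Mih,Mil}. Torsion points do not help either, because a Zariski dense subgroup has open closure in $\SL_2(\widehat{\bZ})^r$ whether or not it is thin.

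The closest results in the literature are of two kinds. The weak Lefschetz theorems of Nori \cite{Nori1} and of Napier and Ramachandran \cite{NR} give finite index under a positivity assumption on the normal bundle of the period image. This condition is sufficient but not necessary. For products of compact curves, Delzant and Gromov \cite{DG} asked which subgroups arise from subvarieties, and Llosa Isenrich \cite{LI1,LI2} described them under finiteness assumptions on the subgroup, and for smooth hypersurfaces.

\paragraph{Main results of this paper.}
We give a necessary and sufficient condition, with no assumption on the family or on the number of factors.

\begin{thm}\label{thm:elliptic}
The group $\Mon(\cA)$ has infinite index in $\SL_2(\bZ)^r$ if and only if there are a subgroup $\Gamma\subseteq\SL_2(\bZ)$ of finite index and holomorphic modular forms $F_1,\dots,F_r$ of weight two for $\Gamma$, not all zero, such that
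\begin{equation}\label{eq:modular}
F_1(\tau_1)\,d\tau_1+\dots+F_r(\tau_r)\,d\tau_r=0\qquad\text{on }\widehat S.
\end{equation}
\end{thm}

The group $\Gamma$ is not required to be a congruence subgroup. Relations with arbitrarily many terms are needed: for every $r\ge 3$ there is a thin product all of whose proper subproducts are arithmetic (Example~\ref{ex:torus}).

Theorem~\ref{thm:elliptic} is the modular case of a statement about arbitrary curves. A \emph{logarithmic form} on a curve is a regular $1$-form with at most simple poles at the punctures.

\begin{defn}
Let $f=(f_1,\dots,f_r)\colon S\to X_1\times\dots\times X_r$ be a morphism to a product of curves. An \emph{abelian relation} for $f$ consists of connected finite \'etale covers $S'\to S$ and $X_i'\to X_i$, lifts $f_i'\colon S'\to X_i'$ of the $f_i$, and logarithmic forms $\omega_i$ on $X_i'$, not all zero, such that $\sum_i f_i'^*\omega_i=0$.
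\end{defn}

\begin{thm}\label{thm:curves}
The image of $\pi_1(S)$ in $\pi_1(X_1)\times\dots\times\pi_1(X_r)$ has infinite index if and only if $f$ admits an abelian relation.
\end{thm}

\paragraph{Application I: deciding thinness.}
An abelian relation is a finite certificate of infinite index. We therefore obtain an algorithm which takes generators of $\Mon(\cA)$ and decides whether the index is finite (Theorem~\ref{thm:algorithm}). So the undecidability recalled above disappears for groups that come from algebraic families.

\paragraph{Application II: the \'etale fundamental group.}
A finitely generated subgroup of a product of free groups can have infinite index and still be dense in the profinite completion \cite{PT}. This never happens for the image of the fundamental group of a variety: its index always equals the index of the image of the \'etale fundamental group (Theorem~\ref{thm:etale}). In particular, thinness of $\Mon(\cA)$ is invariant under $\Aut(\bC)$, although it is defined by analytic continuation.

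\paragraph{Further developments.}
The proof uses the product structure in an essential way and gives nothing when the Zariski closure is simple. It gives no explicit bound for the index of $\Gamma$ in Theorem~\ref{thm:elliptic}. We also leave open whether an image of infinite index is always closed in the profinite topology.

\paragraph{Strategy of the proofs.}
The Lefschetz theorem reduces us to a curve. If the image has finite index in every pair of factors, then a commutator argument of Bridson, Howie, Miller and Short \cite{BHMS} moves the question into a nilpotent group, where Hodge theory produces the relation.

Otherwise two of the factors have an infinite common quotient $Q$, and we study harmonic functions on the cover with group $Q$. Such a function descends along a finite map as soon as it stays within bounded distance of the pull-back of its normalized trace. The comparison with the pull-back of a trace is used for sections of abelian schemes by Corvaja and Zannier \cite{CZ} and, together with the reduction to a curve, by Dolce and Tropeano \cite{DT}. We construct a function that descends to both factors, treating amenable and non-amenable $Q$ separately as in Margulis's normal subgroup theorem \cite{Mar}. This leads to an action of $Q$ on $\bC$ or $\bH$. Finally we exclude a dense action on $\bH$ by an argument in the manner of Carri\`ere and Ghys \cite{CG}.

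\section{Generalities on products of curves}

\subsection{Abelian relations}

\begin{defn}
A subgroup $G\subseteq\Gamma_1\times\dots\times\Gamma_r$ is \emph{degenerate} if there are subgroups $\Gamma_i'\subseteq\Gamma_i$ of finite index and a non-zero homomorphism $\prod\Gamma_i'\to\bZ$ which vanishes on $G\cap\prod\Gamma_i'$.
\end{defn}

Reducing the homomorphism modulo large integers shows that a degenerate subgroup has infinite index, and that its closure has infinite index in the profinite completion.

\begin{lem}\label{lem:relation}
A morphism $f\colon S\to\prod X_i$ admits an abelian relation if and only if $G=f_*\pi_1(S)$ is degenerate in $\prod\pi_1(X_i)$.
\end{lem}

\begin{proof}
We use the following facts from \cite[\S3.2]{Del}. For a smooth variety $V$, the group $H^1(V,\bQ)$ carries a functorial mixed Hodge structure whose types are among $(1,0)$, $(0,1)$ and $(1,1)$. Taking cohomology classes identifies the $1$-forms with logarithmic poles at infinity with $F^1H^1(V,\bC)$.

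Given an abelian relation, put $\Gamma_i'=\pi_1(X_i')$, with base points coming from one of $S'$. The periods of the $\omega_i$ define a non-zero homomorphism $\prod\Gamma_i'\to\bC$ which vanishes on the image of $\pi_1(S')$. This image has finite index in $G\cap\prod\Gamma_i'$, so the homomorphism vanishes on the latter group. Its values form a non-zero finitely generated free abelian group, which we may project onto $\bZ$.

Conversely, suppose that $G$ is degenerate. Let $X_i'$ and $S'$ be the finite \'etale covers defined by $\Gamma_i'$ and by the preimage of $\prod\Gamma_i'$. The kernel of $\bigoplus H^1(X_i',\bQ)\to H^1(S',\bQ)$ is a non-zero mixed Hodge structure with the above types. By Hodge symmetry its $F^1$ is non-zero, and a non-zero element of this $F^1$ is an abelian relation.
\end{proof}

\subsection{Subgroups of direct products}

Let $\pi$ be a finitely generated group and let $\alpha_i\colon\pi\to\Gamma_i$ be surjections with kernels $K_i$, for $1\le i\le r$. Let $G\subseteq\prod\Gamma_i$ be the image of $\pi$. For $i\ne j$ put $Q_{ij}=\pi/K_iK_j$. This group is a quotient of both $\Gamma_i$ and $\Gamma_j$. Recall that a group is \emph{virtually indicable} if some subgroup of finite index surjects onto $\bZ$.

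\begin{lem}\label{lem:groups}
Suppose that each $Q_{ij}$ is finite or virtually indicable. If $G$ has infinite index, then it is degenerate.
\end{lem}

\begin{proof}
Suppose first that a subgroup of finite index of some $Q_{ij}$ has a surjection $\chi$ onto $\bZ$. Let $\Gamma_i'$ and $\Gamma_j'$ be its preimages, and put $\Gamma'_k=\Gamma_k$ for the other indices. The homomorphism $(\gamma_k)_k\mapsto\chi(\gamma_i)-\chi(\gamma_j)$ shows that $G$ is degenerate.

Now suppose that all the $Q_{ij}$ are finite. We have $r\ge2$, and we argue as in \cite{BHMS}. The subgroup $\Gamma_i'=\bigcap_{j\ne i}\alpha_i(K_j)$ has finite index in $\Gamma_i$. Given elements $x_j\in\Gamma_i'$ indexed by $j\neq i$, choose $y_j\in K_j$ with $\alpha_i(y_j)=x_j$. The iterated commutator of the $y_j$ lies in every $K_j$ with $j\ne i$, and $\alpha_i$ maps it to the iterated commutator of the $x_j$. Therefore $G$ contains the term $\gamma_{r-1}(P)$ of the lower central series of $P=\prod\Gamma_i'$.

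It follows that $G\cap P$ has infinite index in the finitely generated nilpotent group $P/\gamma_{r-1}(P)$. In such a group, a subgroup of infinite index also has infinite index in the abelianization. Hence some non-zero homomorphism $P\to\bZ$ vanishes on $G\cap P$.
\end{proof}

The next two sections show that the hypothesis of Lemma~\ref{lem:groups} always holds for morphisms of curves.

\section{Harmonic functions on a common cover}\label{sec:harmonic}

Until the end of Section~\ref{sec:quotient} we fix non-constant morphisms of curves $f_i\colon C\to X_i$, for $i=1,2$, which are surjective on fundamental groups. We denote the kernels by $K_i$, put $Q=\pi_1(C)/K_1K_2$, and \emph{assume that $Q$ is infinite}.

\subsection{The trace}

Let $\overline C$ and $\overline X_i$ be the smooth completions. Let $\Sigma\subset\overline C$ and $\Sigma_i\subset\overline X_i$ be the sets of punctures whose local monodromy in $Q$ has infinite order. The local monodromy at a point of $\overline C$ is conjugate to a positive power of the local monodromy at its image in $\overline X_i$. So $\Sigma$ is the full preimage of $\Sigma_i$.

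Take the connected covers of $C$ and $X_i$ with group $Q$, and fill in the punctures of finite order. We obtain connected Riemann surfaces $\wC$ and $\wX_i$ on which $Q$ acts properly, with quotients $B=\overline C\setminus\Sigma$ and $\overline X_i\setminus\Sigma_i$. The surface $\wC$ is the normalization of $\overline C\times_{\overline X_i}\wX_i$. Thus $f_i$ induces a \emph{proper} equivariant holomorphic map
\[
\widetilde f_i\colon\wC\to\wX_i
\]
of degree $d_i=\deg f_i$. We fix a base point $x_0\in\wC$ above $C$.

For a continuous function $u$ on $\wC$, with values in $\bR$ or in a Hilbert space, the pull-back of the normalized trace is
\[
T_iu(x)=\frac1{d_i}\sum_{\widetilde f_i(y)=\widetilde f_i(x)}m_y\,u(y),
\]
where $m_y$ is the ramification index. The operator $T_i$ is idempotent, fixes constants, and commutes with $Q$ and with locally uniform limits. It preserves harmonicity on open sets that are unions of fibers of $\widetilde f_i$. We have $T_iu=u$ exactly when $u$ is pulled back from $\wX_i$.

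Around each point of $\Sigma$ we fix a coordinate disc $|z|<2$. We take these discs disjoint and containing no other puncture.

\begin{defn}
A function or a form on $\wC$ is \emph{common} if it is a pull-back under both $\widetilde f_1$ and $\widetilde f_2$. A holomorphic $1$-form $\omega$ on $\wC$ is \emph{moderate} if $z\,\omega/dz$ is bounded above each punctured disc $0<|z|\le1$.
\end{defn}

We use two standard forms of the maximum principle. A bounded subharmonic function on an algebraic curve is constant. A subharmonic function on a closed punctured disc which is $o(\log 1/|z|)$ at the puncture is bounded above by its maximum on the boundary circle.

\begin{lem}\label{lem:descent}
Let $u$ be a real harmonic function on $\wC$. If $u-T_iu$ is bounded, then $u=T_iu$. In particular, every bounded harmonic function is common.
\end{lem}

\begin{proof}
The function $w=u-T_iu$ is bounded and harmonic, and $T_iw=0$. Its translates are equicontinuous, so $\sup_{q\in Q}w\circ q$ is continuous and subharmonic. This supremum is bounded and $Q$-invariant, so it is a constant $m$.

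Choose $q_n\in Q$ with $w(q_nx_0)\to m$. A subsequence of $w\circ q_n$ converges locally uniformly to a harmonic function which attains its maximum $m$ at $x_0$. Since $\wC$ is connected, the limit is the constant $m$. The limit is also killed by $T_i$, so $m=0$. Thus $w\le0$, and $T_iw=0$ forces $w=0$.
\end{proof}

The rest of this section proves the following statement.

\begin{prop}\label{prop:harmonic}
There is a non-constant common harmonic function $u$ on $\wC$ such that $\partial u$ is moderate.
\end{prop}

\subsection{The non-amenable case}

We recall the harmonic projection of Lyons and Sullivan \cite{LS}.

\begin{lem}\label{lem:projection}
If $Q$ is not amenable, there is a positive $Q$-equivariant linear map $\cP$ from $\ell^\infty(Q)$ to the bounded harmonic functions on $\wC$, with $\cP1=1$.
\end{lem}

\begin{proof}
The surface $\wC$ is not compact, and it is neither $\bC$ nor $\bC^*$ because these have solvable automorphism groups. So it has a Poincar\'e metric. The heat semigroup $H_t$ of this metric is positive, commutes with $Q$ and fixes constants.

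Using a Borel fundamental domain, regard $\varphi\in\ell^\infty(Q)$ as an element of $L^\infty(\wC)$. The functions $\frac1n\int_1^{n+1}H_t\varphi\,dt$ are uniformly bounded and their Laplacians are $O(1/n)$. Let $\cP\varphi$ be their weak-$*$ limit along a fixed non-principal ultrafilter. It is harmonic by Weyl's lemma, and $\cP$ has the stated properties.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:harmonic} when $Q$ is not amenable.}
Some $u=\cP\varphi$ is non-constant, since otherwise $\cP$ would be an invariant mean. It is common by Lemma~\ref{lem:descent}. The gradient estimate on discs of radius $|z|/2$ shows that $\partial u$ is moderate. \qed

\subsection{The amenable case}

For cocompact actions, harmonic functions can be obtained by rescaling almost invariant vectors; see \cite{Mok,KS,LP}. Here the energy may escape into the cusps, so we rescale by a local quantity. Estimate \eqref{eq:lambda} below ensures that the limit is still harmonic.

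\paragraph{Proof of Proposition~\ref{prop:harmonic} when $Q$ is amenable.}
Fix a finite generating set $R$ of $Q$. Fix a smooth $2$-form $\mu\ge0$ on $C$ of total mass $1$, with compact support outside the coordinate discs. Give $\wC$ a $Q$-invariant conformal metric which equals $|dz/z|$ above $0<|z|\le1$. The letter $c$ denotes positive constants depending only on the fixed data, and $c_L$ may also depend on a compact set $L\subset\wC$.

Let $\cW$ be the space of equivariant maps $\Psi\colon\wC\to\ell^2(Q,\bR)$ which are locally of class $W^{1,2}$ and have finite norm
\[
\|\Psi\|_{\cW}^2=E(\Psi)+\int_C\|\Psi\|^2\mu,\qquad\text{where } E(\Psi)=\int_C\|d\Psi\|^2 .
\]
By the Poincar\'e inequality this norm controls the $L^2$ norm on each compact subset of $\wC$. So $\cW$ is a Hilbert space.

\medskip\noindent\emph{Step 1: test maps.}
For a unit vector $e\in\ell^2(Q)$ put $\delta=\max_{s\in R}\|se-e\|$. It is positive because $Q$ is infinite. We claim that there is $\Phi_e\in\cW$ with
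\begin{equation}\label{eq:test}
E(\Phi_e)\le c\,\delta,\qquad \|\Phi_e-e\|\le c_L\,\delta\ \text{ on each compact set } L .
\end{equation}
Let $\wC_1$ be the preimage of the complement of the discs $|z|<1$, and let $\kappa\colon\wC\to\wC_1$ be the radial retraction. Choose a compactly supported Lipschitz function $\chi\ge0$ on $\wC_1$ whose translates add up to $1$. Let $t=\log 1/|z|$ above the discs and $t=0$ on $\wC_1$. Put
\[
\Phi_e(x)=\max\bigl(0,1-\delta\,t(x)\bigr)\sum_{q\in Q}\chi\bigl(q^{-1}\kappa(x)\bigr)\,qe .
\]
The sum has norm at most $1$. When $\kappa(x)$ lies in a fixed compact set, only finitely many $q$ occur, and for them $\|qe-e\|=O(\delta)$. This gives the second estimate in \eqref{eq:test}. By equivariance it also gives $\|d\Phi_e\|\le c\delta$ everywhere. The support of $\Phi_e$ has area at most $c/\delta$ modulo $Q$, so the first estimate follows.

\medskip\noindent\emph{Step 2: approximate eigenfunctions.}
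Define a self-adjoint operator $0\le A\le1$ on $\cW$ by $\langle A\Psi,\Phi\rangle_{\cW}=E(\Psi,\Phi)$. Since $Q$ is amenable, $\delta$ can be arbitrarily small, so $0$ lies in the spectrum of $A$ by \eqref{eq:test}. The operator $A$ is injective, because $\ell^2(Q)$ has no non-zero invariant vector. Hence the spectrum contains a sequence $a_n\to0$ with $0<a_n<1/2$.

Put $\lambda_n=a_n/(1-a_n)$. Choose a unit vector $\Psi_n$ in the spectral subspace of a very short interval around $a_n$, and put $\Xi_n=\lambda_n^{-1}A(1-A)^{-1}\Psi_n$. If the intervals are short enough, then $E(\Psi_n)\le2\lambda_n$ and $\|\Xi_n-\Psi_n\|_{\cW}\to0$. By construction
\begin{equation}\label{eq:weak}
E(\Psi_n,\Phi)=\lambda_n\int_C\langle\Xi_n,\Phi\rangle\,\mu\qquad\text{for all }\Phi\in\cW .
\end{equation}
Thus $-\Delta\Psi_n=\lambda_n\Xi_n\,\mu$, where the Laplacian is viewed as a $2$-form. In particular $\Psi_n$ is harmonic above the punctured coordinate discs.

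In dimension two, the local $L^2$ norms of a function and of its Laplacian control its local $C^{1/2}$ norm. We apply this to the scalar products of $\Psi_n$ with unit vectors, together with the Poincar\'e inequality. We find that $\Psi_n$ is continuous and that, with $v_n=\Psi_n(x_0)$, the maps $\Psi_n-v_n$ tend to $0$ locally uniformly. Consequently
\[
\|v_n\|\to1,\qquad \Xi_n-v_n\to0\ \text{ in }L^2_{\mathrm{loc}},\qquad \delta_n:=\max_{s\in R}\|sv_n-v_n\|\to0 .
\]
Now take $\Phi=\Phi_e$ with $e=v_n/\|v_n\|$ in \eqref{eq:weak}. The right side is $\lambda_n(1+o(1))$. The left side is at most $c\sqrt{\lambda_n\delta_n}$ by the Cauchy--Schwarz inequality. Hence, for large $n$,
\begin{equation}\label{eq:lambda}
\lambda_n\le c\,\delta_n .
\end{equation}

\medskip\noindent\emph{Step 3: uniform bounds.}
Choose a compact set $K\subset\wC$ which contains $x_0$ and $Rx_0$, and whose translates cover the preimage of the complement of the discs $|z|<1/2$. Put
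\[
\varepsilon_n=\max_K\|\Psi_n-v_n\|\ \ge\ \delta_n>0 .
\]
On $qK$ we have $\|\Psi_n-v_n\|\le(1+|q|)\varepsilon_n$, where $|q|$ is the word length. The gradient estimate for harmonic functions then gives $\|z\,\partial_z\Psi_n\|\le c\,\varepsilon_n$ on the circles $|z|=1$. The function $\|z\,\partial_z\Psi_n\|$ is subharmonic on each punctured disc. It tends to $0$ at the puncture, by the mean value inequality and the finiteness of $E(\Psi_n)$. Therefore
\begin{equation}\label{eq:moderate}
\|z\,\partial_z\Psi_n\|\le c\,\varepsilon_n\qquad\text{for }0<|z|\le1 .
\end{equation}
Integrating along radii, we obtain $\|\Psi_n\|=o(\log1/|z|)$ for each fixed $n$, and also
\begin{equation}\label{eq:local}
\|\Psi_n-v_n\|\le c_L\,\varepsilon_n\qquad\text{on each compact set }L\subset\wC .
\end{equation}

Consider the function $\|\Psi_n-T_i\Psi_n\|$ on $B$. Let $N\subset B$ be the preimage of small punctured discs around the points of $\Sigma_i$, chosen so that $N$ lies in the discs $|z|<1$. On the compact set $B\setminus N$ the function is at most $c\,\varepsilon_n$, by \eqref{eq:local} and the properness of $\widetilde f_i$. On $N$ it is subharmonic. It is also $o(\log1/|z|)$, since $\log 1/|z|$ takes comparable values at the points of a fiber. The maximum principle gives
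\begin{equation}\label{eq:trace}
\|\Psi_n-T_i\Psi_n\|\le c\,\varepsilon_n\qquad\text{on all of }\wC,\text{ for }i=1,2 .
\end{equation}

\medskip\noindent\emph{Step 4: the limit.}
We choose unit vectors $e_n$ and put $u_n=\langle\Psi_n-v_n,e_n\rangle/\varepsilon_n$, so that
\[
-\Delta u_n=\frac{\lambda_n}{\varepsilon_n}\,\langle\Xi_n,e_n\rangle\,\mu .
\]
After passing to a subsequence, we are in one of two cases.
\begin{itemize}
\item If $\delta_n/\varepsilon_n\to0$, choose $e_n$ so that $\max_Ku_n=1$. Then $\lambda_n/\varepsilon_n\to0$ by \eqref{eq:lambda}.
\item If $\delta_n/\varepsilon_n$ is bounded away from $0$, choose $s_n\in R$ realizing $\delta_n$ and put $e_n=(s_nv_n-v_n)/\delta_n$. Then $u_n(s_nx_0)=\delta_n/\varepsilon_n$. The ratio $\lambda_n/\varepsilon_n$ is bounded by \eqref{eq:lambda}, and $\langle v_n,e_n\rangle=-\delta_n/2\to0$.
\end{itemize}
In both cases $\Delta u_n\to0$ in $L^2_{\mathrm{loc}}$, while $u_n(x_0)=0$ and $\max_Ku_n$ is bounded away from $0$. By \eqref{eq:local} and the H\"older estimate, a subsequence converges locally uniformly to a non-constant harmonic function $u$. By \eqref{eq:trace} the functions $u-T_iu$ are bounded, so $u$ is common by Lemma~\ref{lem:descent}. By \eqref{eq:moderate} the form $\partial u$ is moderate. \qed

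\section{Proof of the main results}

\subsection{The common quotient of two factors}\label{sec:quotient}

We keep the notation of Section~\ref{sec:harmonic}. Let $\widehat C$ and $\widehat X_i$ be the universal covers of $C$ and $X_i$, with base points above $x_0$ and $\widetilde f_i(x_0)$. Functions and forms on $\wC$ and $\wX_i$ are pulled back to them without change of notation.

\begin{lem}\label{lem:developing}
There are a surface $D\in\{\bC,\bH\}$, a homomorphism $\theta\colon Q\to\Aut(D)$ and a non-constant $\theta$-equivariant holomorphic map $\phi\colon\widehat C\to D$ with the following property. Every common holomorphic $1$-form equals $\phi^*\eta$ for some holomorphic $1$-form $\eta$ on $D$.
\end{lem}

\begin{proof}
We construct holomorphic maps $\phi_i\colon\widehat X_i\to D$, equivariant for homomorphisms $\theta_i\colon\pi_1(X_i)\to\Aut(D)$, which induce the same non-constant map $\phi$ on $\widehat C$. Then $\theta_1f_{1*}=\theta_2f_{2*}$, because $\phi$ is open. This homomorphism kills $K_1$ and $K_2$, so it defines $\theta$.

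By Proposition~\ref{prop:harmonic} there is a non-zero common holomorphic form $\omega=\widetilde f_i^{\,*}\omega_i$. Let $\cM$ be the field of common meromorphic functions. The quotient of two non-zero common forms lies in $\cM$.

If $\cM=\bC$, then all common forms, including the translates of $\omega$, are multiples of $\omega$. We take $D=\bC$ and let $\phi_i$ be the primitive of $\omega_i$ which vanishes at the base point. Deck transformations change $\phi_i$ by affine maps, as required.

Suppose that $\cM\ne\bC$. We first make $\cM$ separate points, by a construction like Royden's \cite{Roy}. For $x\in\wC$ let $p(x)\colon\cM\to\bP^1$ be evaluation at $x$. Let $Z=p(\wC)$, with the quotient topology. It is Hausdorff because the elements of $\cM$ separate its points.

The orders at $x$ of the non-zero elements of $\cM$ form a group $k\bZ$ with $k\ge1$. Choose $t\in\cM$ of order $k$, and a coordinate disc at $x$ on which $t$ is the $k$-th power of the coordinate. Subtracting multiples of powers of $t$ one after another, we see that every $m\in\cM$ is a meromorphic function of $t$ on this disc. Both the admissibility of $t$ and the resulting Laurent series of $m$ depend only on $p(x)$. So two points with the same image under $p$ have arbitrarily small neighborhoods with the same image. It follows that $p$ is open, and that the functions $t$ are charts which make $Z$ a Riemann surface.

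The group $Q$ acts on $Z$, and $p$ factors through equivariant holomorphic maps $\wX_i\to Z$. A common holomorphic form can be written as $m\,dm'$ with $m,m'\in\cM$, so it comes from a meromorphic form on $Z$. That form is holomorphic, because $p$ is surjective and a pole pulls back to a pole. In particular $Z\neq\bP^1$, so the universal cover $D$ of $Z$ is $\bC$ or $\bH$. Lift the maps $\widehat X_i\to Z$ to maps $\phi_i\colon\widehat X_i\to D$ with the same value at the base points. For $\gamma\in\pi_1(X_i)$, the action of $\gamma$ on $Z$ has a unique lift $\theta_i(\gamma)\in\Aut(D)$ with $\phi_i\circ\gamma=\theta_i(\gamma)\circ\phi_i$. This completes the construction.
\end{proof}

\begin{prop}\label{prop:indicable}
The infinite group $Q$ is virtually indicable.
\end{prop}

\begin{proof}
We first show that $\theta(Q)$ is infinite. Suppose it is finite. Then $\phi$ is single-valued on the finite \'etale cover $C'\to C$ defined by $\ker\theta$. Let $u$ be as in Proposition~\ref{prop:harmonic}. The form $\partial u=\phi^*\eta$ descends to $C'$, and it is exact there because $\eta$ is exact. It is logarithmic on $C'$, because it is holomorphic on $\wC$ and moderate. An exact logarithmic form is zero, so $u$ is constant. This is a contradiction.

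A finitely generated infinite group is virtually indicable if it is virtually solvable. The same holds if it is Fuchsian, since it is then virtually a free group or a surface group. The group $\Aut(\bC)$ is solvable, and a subgroup of $\PSL_2(\bR)$ which is neither virtually solvable nor discrete is dense. It therefore remains to exclude the case where $D=\bH$ and $\theta(Q)$ is dense in $\PSL_2(\bR)$.

Assume we are in this case. The image of $\phi$ is open and invariant under a dense subgroup, so $\phi$ is surjective. Let $o\in\bH$ be the image of the base point. By a theorem of Breuillard and Gelander \cite{BG}, a dense subgroup of a connected semisimple real Lie group contains a dense non-abelian free subgroup. Take two non-commuting elements of such a subgroup close to the identity, and lift them to $a,b\in Q$. Then $a$ and $b$ generate a free group of rank two, and we may assume that $\theta(a)$ and $\theta(b)$ move $o$ by a hyperbolic distance less than $1$. In particular $Q$ is not amenable, so Lemma~\ref{lem:projection} applies.

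For $U\subseteq Q$ put $\nu(U)=(\cP1_U)(x_0)$. This defines a finitely additive probability measure on $Q$. The function $\cP1_U$ is common by Lemma~\ref{lem:descent}. Applying Lemma~\ref{lem:developing} to $\partial\cP1_U$ and integrating, we get $\cP1_U=g\circ\phi$ for a harmonic function $g$ on $\bH$. We have $g\ge0$ because $\phi$ is surjective. Harnack's inequality now gives
\[
\nu(sU)=g\bigl(\theta(s)^{-1}o\bigr)\ge e^{-1}g(o)=e^{-1}\nu(U)\qquad\text{for } s\in\{a^{\pm1},b^{\pm1}\}.
\]
Write each element of $Q$ as $wt$, where $w$ is a reduced word in $a,b$ and $t$ belongs to a fixed set of coset representatives. Let $U_s$ be the set of elements for which $w$ begins with $s$. The four sets $U_s$ are disjoint, and $s(Q\setminus U_{s^{-1}})\subseteq U_s$. Hence
\[
1\ge\sum_s\nu(U_s)\ge e^{-1}\sum_s\bigl(1-\nu(U_{s^{-1}})\bigr)\ge \frac3e,
\]
which is false.
\end{proof}

\subsection{The criterion for finite index}

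\paragraph{Proof of Theorem~\ref{thm:curves}.}
Let $G$ be the image of $\pi_1(S)$. By Lemma~\ref{lem:relation} we must show that $G$ has infinite index if and only if it is degenerate. We have already noted that degenerate subgroups have infinite index, so assume that $G$ has infinite index.

By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II]{GM}, a general linear section $C\subseteq S$ of dimension one is a smooth connected curve and $\pi_1(C)\to\pi_1(S)$ is surjective. Replacing $S$ by $C$ does not change $G$.

We discard the simply connected factors $X_i$. Each remaining $\pi_1(X_i)$ surjects onto $\bZ$, so $G$ is degenerate if some $f_i$ is constant. Otherwise each $f_{i*}\pi_1(C)$ has finite index in $\pi_1(X_i)$. Replacing $X_i$ by the corresponding finite \'etale cover, we may assume that every $f_{i*}$ is surjective. By Proposition~\ref{prop:indicable}, each group $Q_{ij}$ is finite or virtually indicable. Lemma~\ref{lem:groups} shows that $G$ is degenerate. \qed

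\paragraph{Proof of Theorem~\ref{thm:elliptic}.}
Neither condition changes when $S$ is replaced by a connected finite \'etale cover. So we may assume that all the $\rho_i$ take values in the principal congruence subgroup $\Gamma(3)$. The $\cE_i$ then have level-$3$ structures, and the $\tau_i$ induce morphisms $f_i\colon S\to Y=\Gamma(3)\backslash\bH$. Under the identification $\pi_1(Y)=\Gamma(3)$, the image of $\pi_1(S)$ in $\pi_1(Y)^r$ is $\Mon(\cA)$.

The connected finite \'etale covers of $Y$ are the curves $\Gamma'\backslash\bH$ with $\Gamma'\subseteq\Gamma(3)$ of finite index. Their logarithmic forms are the forms $F(\tau)\,d\tau$ with $F$ a holomorphic modular form of weight two for $\Gamma'$. Thus an abelian relation on the curves $\Gamma_i'\backslash\bH$ gives \eqref{eq:modular} with $\Gamma=\bigcap\Gamma_i'$. Conversely, \eqref{eq:modular} gives an abelian relation on $(\Gamma\cap\Gamma(3))\backslash\bH$. We conclude by Theorem~\ref{thm:curves}. \qed

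\subsection{Examples of thin monodromy}

Let $\mathcal L_\lambda$ be the Legendre curve $y^2=x(x-1)(x-\lambda)$, defined over $X=\bP^1\setminus\{0,1,\infty\}$.

\begin{expl}\label{ex:torus}
Let $r\ge3$, let $S\subset X^r$ be the hypersurface $\lambda_1\cdots\lambda_r=1$, and let $\cE_i=\mathcal L_{\lambda_i}$. Any $r-1$ of the coordinates embed $S$ as a dense open subset of $X^{r-1}$. So every proper subproduct has monodromy of finite index, and the factors are pairwise non-isogenous. On the other hand $\sum d\lambda_i/\lambda_i=0$, which is a relation \eqref{eq:modular} between Eisenstein series. The monodromy of the full product is therefore thin.
\end{expl}

\begin{expl}
Let $Z$ be a complete curve of positive genus with two Belyi maps $\beta_1,\beta_2$ such that the open sets $\beta_i^{-1}(X)$ are different. Let $S$ be the intersection of these open sets and let $\cE_i=\mathcal L_{\beta_i}$. The two factors are not geometrically isogenous, because their $j$-invariants have different sets of poles. Each $\beta_i^{-1}(X)$ is a finite \'etale cover of $X$. A non-zero holomorphic form on $Z$ therefore gives a relation \eqref{eq:modular} between two cusp forms, and the monodromy is thin.
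\end{expl}

\section{Some applications}

\begin{thm}\label{thm:algorithm}
There is an algorithm with the following property. Given finitely many elements of $\SL_2(\bZ)^r$ which generate the monodromy group $G$ of some product of elliptic schemes, it halts and decides whether $G$ has finite index. In the first case it returns the index. In the second it returns a group $\Gamma$ for which a relation \eqref{eq:modular} holds.
\end{thm}

\begin{proof}
Run two procedures in parallel. The first is coset enumeration for $G$ in the finitely presented group $\SL_2(\bZ)^r$. It halts exactly when the index is finite, and then it computes the index.

The second lists the subgroups $\Gamma\subseteq\Gamma(3)$ of finite index. For each of them it computes Schreier generators of $G\cap\Gamma^r$ and their span in $H_1(\Gamma,\bQ)^r$, and it halts if this span is a proper subspace. It halts exactly when $G$ is degenerate. In that case the proof of Lemma~\ref{lem:relation} gives a relation \eqref{eq:modular} for $\Gamma$.

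By Theorem~\ref{thm:elliptic} and Lemma~\ref{lem:relation}, exactly one of the two procedures halts.
\end{proof}

\begin{thm}\label{thm:etale}
Let $f\colon S\to X_1\times\dots\times X_r$ be a morphism to a product of curves. Then, as elements of $\{1,2,\dots,\infty\}$,
\[
\Bigl[\,\prod\pi_1(X_i):f_*\pi_1(S)\Bigr]=\Bigl[\,\prod\pi_1^{\mathrm{\acute et}}(X_i):f_*\pi_1^{\mathrm{\acute et}}(S)\Bigr].
\]
In particular, $f$ is surjective on topological fundamental groups if and only if it is surjective on \'etale fundamental groups. Moreover, if $\cA$ is a product of elliptic schemes and $\sigma\in\Aut(\bC)$, then $\Mon(\cA)$ is thin if and only if $\Mon(\cA^\sigma)$ is thin.
\end{thm}

\begin{proof}
By the Riemann existence theorem, the right side is the index of the closure of $G=f_*\pi_1(S)$ in the profinite completion of $\prod\pi_1(X_i)$. If $G$ has finite index, its closure has the same index. If $G$ has infinite index, it is degenerate by Theorem~\ref{thm:curves} and Lemma~\ref{lem:relation}, so its closure has infinite index.

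The right side is unchanged when $f$ is conjugated by $\sigma$. Isotriviality and geometric isogeny classes are also preserved by $\sigma$. For the last assertion we may therefore discard the superfluous factors and pass to a finite \'etale cover with level-$3$ structures. We then apply the equality to the morphism $S\to Y^r$ and to its conjugate, which classifies $\cA^\sigma$.
\end{proof}

\end{document}
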